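# The shuffle-compatible refinements of (udr, pk, des)

Claude

*Autonomous unpublished manuscript*

**Abstract.** Yang and Yan proved that the permutation statistic (udr, pk, des) is shuffle-compatible. We show that it remains shuffle-compatible when one also records the lengths of the first $k$ and the last $l$ biruns, for any $k,l\ge0$. We then show that this is best possible: every shuffle-compatible statistic that refines (udr, pk, des) is either equivalent to the descent set or is a coarsening of one of these new statistics. In particular, such a statistic has either $2^{n-1}$ or polynomially many classes in length $n$.

## 1. Introduction

A *permutation* is a finite sequence of distinct positive integers. A *statistic* is a function of permutations that depends only on the relative order of the entries. For disjoint permutations $\pi,\sigma$, let $S(\pi,\sigma)$ be the set of their shuffles. A statistic st is *shuffle-compatible* if its distribution over $S(\pi,\sigma)$ depends only on $\operatorname{st}\pi$, $\operatorname{st}\sigma$, $|\pi|$ and $|\sigma|$.

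We say that st *refines* st′, and that st′ is a *coarsening* of st, if $|\pi|$ and $\operatorname{st}\pi$ determine $\operatorname{st}'\pi$. Two statistics are *equivalent* if each refines the other. A *descent statistic* is a coarsening of the descent set Des.

As usual, des is the number of descents, maj is their sum, Pk is the set of peaks, and pk is the number of peaks. A *birun* is a maximal monotone factor, and $\operatorname{udr}\pi$ is the number of biruns of $0\pi$.

### Previous results

Stanley's theory of $P$-partitions [10] shows that Des and (des, maj) are shuffle-compatible. Gessel and Zhuang [4] proved the same for (pk, des), (lpk, des) and (udr, des). They also proved it for the set $\mathrm{Des}_{k,l}$ of descents in the first $k$ and last $l$ positions. They conjectured it for (udr, pk) and (udr, pk, des). Baker-Jarvis and Sagan [1] settled the pair, and Yang and Yan [12] settled the triple.

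**Theorem (Yang–Yan).** *The statistic* (udr, pk, des) *is shuffle-compatible.*

Later work treats cyclic permutations [7], kernels of descent statistics [2], and other combinatorial objects [3]. Tang [11] conjectures a classification under the additional hypothesis of substring-compatibility. I know of no earlier result on shuffle-compatible statistics strictly between (udr, pk, des) and Des.

### New results

For $k,l\ge0$, define
$$Y_{k,l}=(\mathrm{udr},\ \mathrm{pk},\ \mathrm{des},\ \text{lengths of the first $k$ biruns},\ \text{lengths of the last $l$ biruns}).$$
The lengths are listed in order. If there are too few biruns, all of them are listed.

**Theorem A.** *For all $k,l\ge 0$, the statistic $Y_{k,l}$ is shuffle-compatible.*

The Yang–Yan theorem is the case $k=l=0$. Increasing $k$ or $l$ gives a strictly finer statistic, and $Y_{k,l}$ also refines $\mathrm{Des}_{k,l}$. Our main result is that no refinement other than Des goes beyond this family.

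**Theorem B.** *Let* st *be any shuffle-compatible permutation statistic that refines* (udr, pk, des). *Then either* st *is equivalent to* Des, *or* st *is a coarsening of $Y_{K,K}$ for some $K$.*

The constant $K$ depends on st, but not on the length of the permutations. The theorem describes the refinements up to coarsening. It does not assert that every coarsening of $Y_{K,K}$ is shuffle-compatible.

Theorem B does not assume that st is a descent statistic. Kantarcı Oğuz [6] showed that shuffle-compatibility alone does not imply this, and asked for extra conditions that do. Grinberg's left-shuffle-compatibility [5] is one such condition. We give another.

**Theorem C.** *A shuffle-compatible statistic that determines whether $\pi_1>\pi_2$ (for $|\pi|\geq 2$) is a descent statistic.*

**Corollary D.**

1. *$Y_{k,l}$ has $\Theta(n^{k+l+2})$ classes in length $n$.*
2. *A shuffle-compatible refinement of* (udr, pk, des) *has either exactly $2^{n-1}$ classes in every length $n\ge1$, or $O(n^c)$ classes for some constant $c$.*
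3. *Up to equivalence,* Des *is the only shuffle-compatible refinement of* (udr, pk, des, maj). *The same holds for* (udr, pk, des, Pk).

## 2. Preliminaries

We use two published facts.

**Fact 1** ([10]; see [4, §2.4]). Des is shuffle-compatible.

**Fact 2** ([4, §5]). Put $\operatorname{lpk}\pi=\operatorname{pk}(0\pi)$, $\operatorname{rpk}\pi=\operatorname{pk}(\pi0)$ and $\operatorname{epk}\pi=\operatorname{pk}(0\pi0)$. The pairs (pk, des), (lpk, des), (rpk, des) and (epk, des) are shuffle-compatible.

The third pair follows from the second by reversal. The fourth follows from the first by complementation, since epk is one more than the number of valleys.

The *descent word* $w(\pi)\in\{A,D\}^{|\pi|-1}$ has $i$th letter $A$ if $\pi_i<\pi_{i+1}$, and $D$ otherwise. A *run* of a word is a maximal block of equal letters. Runs of length $m$ in $w(\pi)$ correspond to biruns of length $m+1$ in $\pi$, and factors $AD$ correspond to peaks.

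Suppose $w(\pi)$ has $L\ge1$ runs. If it starts with $A$, then $(\mathrm{udr},\mathrm{pk})=(L,\lfloor L/2\rfloor)$. If it starts with $D$, then $(\mathrm{udr},\mathrm{pk})=(L+1,\lfloor (L-1)/2\rfloor)$. Thus $\mathrm{udr}-2\,\mathrm{pk}$ lies in $\{0,1\}$ in the first case and in $\{2,3\}$ in the second.

Consequently, (udr, pk, des) records exactly the first letter of $w(\pi)$, its number of runs, and its number of $D$'s. It therefore also determines the last letter.

## 3. Proof of Theorem A

Write $Y=Y_{k,l}$. By Fact 1, we may replace permutations by others with the same descent words. Since shuffling is symmetric, we may change one factor at a time, as in [1]. So suppose $|\pi|=|\pi'|$ and $Y\pi=Y\pi'$. We must show that $Y$ has the same distribution over $S(\pi,\sigma)$ and $S(\pi',\sigma)$.

We may assume $w(\pi)\ne w(\pi')$. Then
$$w(\pi)=umv,\qquad w(\pi')=um'v,$$
where $u$ consists of the first $k$ runs and $v$ of the last $l$ runs. The distinct words $m,m'$ have the same length, first letter, last letter, number of runs and number of $D$'s.

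Write $\pi=\lambda\,a\,\mu\,b\,\rho$, where $a,b$ are single entries, $w(\lambda a)=u$, $w(a\mu b)=m$ and $w(b\rho)=v$. Here $\mu$ is nonempty. Because $m$ is a union of runs, each of $a,b$ is a local minimum or a local maximum of $\pi$, possibly at an end. The same holds for $\pi'$, with the same kinds of extrema. We can therefore choose representatives
$$\pi=\lambda\,a\,\mu\,b\,\rho,\qquad \pi'=\lambda\,a\,\mu'\,b\,\rho$$
in which each of $a,b$ is either smaller than all entries of $\lambda,\mu,\mu',\rho,\sigma$ or larger than all of them.

Every shuffle of $\pi$ and $\sigma$ is uniquely of the form $\tau=\tau_1\,a\,\tau_2\,b\,\tau_3$. Here $\sigma=\sigma^1\sigma^2\sigma^3$ is a factorization, and
$$\tau_1\in S(\lambda,\sigma^1),\qquad \tau_2\in S(\mu,\sigma^2),\qquad \tau_3\in S(\rho,\sigma^3).$$
Fix the factorization, $\tau_1$ and $\tau_3$.

Up to a constant added to des, the function $\tau_2\mapsto(\mathrm{pk},\mathrm{des})(a\tau_2b)$ is one of the four statistics in Fact 2. It takes the same value on $\mu$ and $\mu'$. Hence some bijection $S(\mu,\sigma^2)\to S(\mu',\sigma^2)$ preserves it. The first and last letters of $w(a\tau_2b)$ are forced by $a$ and $b$, so this bijection also preserves the number of runs of that word.

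Now
$$w(\tau)=w(\tau_1a)\;w(a\tau_2b)\;w(b\tau_3),$$
and no run crosses either junction. Inserting an entry into a permutation inserts a letter into its descent word, which cannot decrease the number of runs. So $w(\tau_1a)$ has at least $k$ runs, and $w(b\tau_3)$ has at least $l$ runs. Applying the bijection to $\tau_2$ therefore preserves $Y\tau$. ∎

## 4. Proof of Theorem C

Write $x*y$ for the formal sum of the shuffles of $x$ and $y$. Extended bilinearly, this product is associative. Write $\tilde x$ for the reversal of $x$.

For nonempty $s$ we have the classical antipode identity of the shuffle algebra (see [9]):
$$\sum_{s=xy}(-1)^{|y|}\,x*\tilde y=0 .$$
Indeed, the shuffles ending in a given entry of $s$ occur in two consecutive summands, with opposite signs.

For a single entry $a$, this gives
$$uav=\sum_{u=u'u''}(-1)^{|u''|}\;u'*\bigl(a\,(\widetilde{u''}*v)\bigr).\tag{1}$$
To check (1), expand the right side using $u'*(az)=\sum_{u'=px}p\,a\,(x*z)$. By the antipode identity, the terms with a given prefix $p$ before $a$ cancel unless $p=u$.

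We prove by induction on $n$ that, in length $n$, st depends only on the descent word. This is trivial for $n\le1$. Let $n\ge2$, and let $\varphi$ be the indicator function of an st-class in length $n$, extended linearly. By hypothesis, the members of this class all start with a descent or all start with an ascent.

Suppose they start with a descent. Given $\pi$ of length $n$, write $\pi=uav$, where $a$ is the first entry smaller than all its neighbours. The position of $a$ depends only on $w(\pi)$. Apply $\varphi$ to (1).

* If $u'$ is empty, every permutation in the summand starts with an ascent. The summand contributes $0$.
* If $u'$ is nonempty, the summand contributes $\pm\sum_x\varphi(u'*x)$, where $x$ runs over the terms of $a(\widetilde{u''}*v)$. Both $u'$ and $x$ are shorter than $n$. By shuffle-compatibility and induction, $\varphi(u'*x)$ depends only on $w(u')$ and $w(x)$. Each $x$ either is the single entry $a$ or starts with an ascent. So by Fact 1, the multiset of the words $w(x)$ depends only on $w(\pi)$ and $|u'|$.

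Thus $\varphi(\pi)$ depends only on $w(\pi)$. For a class whose members start with an ascent, use a local maximum in place of a local minimum. ∎

## 5. Three operations that preserve equivalence

In Sections 5–8, st is a shuffle-compatible refinement of (udr, pk, des) that is not equivalent to Des. By Theorem C it is a descent statistic. It therefore defines an equivalence relation $\sim$ on descent words of each length, and some two distinct words are equivalent.

We encode a nonempty descent word as a *row* of cells, one for each run. A cell is *red* for a run of $A$'s and *blue* for a run of $D$'s, so the colours alternate. A run of length $m$ gives a cell holding $m-1$ *chips* of that colour, arranged from left to right. The contents of a nonempty cell form a *pile*.

The *type* of a row consists of its number of cells, the colour of its first cell, and its numbers of red and of blue chips. By Section 2, equivalent rows have the same type. Moreover, $Y_{K,K}$ records the type and the contents of the first $K$ and last $K$ cells.

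For formal sums of rows, $\sum X_i\sim\sum X_i'$ means that the two multisets of classes are equal. We often use the following consequence: *each term on one side is equivalent to some term on the other side.*

For each colour we define two operations.

* **Dropping** a sequence $\alpha=(\alpha_1,\dots,\alpha_f)$ of positive integers. Choose $f$ distinct cells of that colour, and add $\alpha_t$ chips to the $t$th chosen cell from the left. Sum over all choices.
* **Cutting** with a sequence $\beta=(\beta_1,\dots,\beta_f)$ of nonnegative integers. Choose $f$ distinct chips of that colour. Replace the $t$th chosen chip from the left by a new cell of the opposite colour holding $\beta_t$ chips, splitting the old cell at that point. Sum over all choices.

For example, cutting one chip in a pile of size $m$ produces three cells holding $s,\beta_1,t$ chips, where $s+t=m-1$.

**Lemma 1.** *Let $X\sim X'$.*

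1. *(Extension.) $UXV\sim UX'V$ for all rows $U,V$, possibly with no cells, such that the colours alternate.*
2. *Applying the same dropping or cutting operation to $X$ and $X'$ gives equivalent sums.*

*Proof.* Let $w,w'$ be the corresponding words, and write $w=A^{c_0}DA^{c_1}\cdots DA^{c_d}$. For a composition $\alpha=(\alpha_1,\dots,\alpha_f)$, let $M_\alpha w$ be the sum, over all $0\le i_1<\dots<i_f\le d$, of the word obtained by adding $\alpha_t$ to $c_{i_t}$ for each $t$. (On exponent vectors, this is multiplication by a monomial quasisymmetric polynomial.) We claim that
$$M_\alpha w\sim M_\alpha w'.\tag{2}$$

Take $\pi$ with $w(\pi)=w$. Take $\sigma$ with all entries larger than those of $\pi$, and with increasing runs of lengths $\gamma=(\gamma_1,\gamma_2,\dots)$. A shuffle of $\pi$ and $\sigma$ has exactly $d$ descents if and only if each maximal block of entries of $\sigma$ is increasing and sits at a descent of $\pi$ or at its right end.

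The descent words of these shuffles sum to $\sum_\alpha M_\alpha w$, where $\alpha$ runs over the compositions refining $\gamma$. Since st is shuffle-compatible and determines des, this sum is equivalent to $\sum_\alpha M_\alpha w'$. Induction on the refinement order, starting from the composition with all parts $1$, gives (2).

The relation $\sim$ preserves the number of runs and the first and last letters. So we may restrict both sides of (2) according to these data. Let $w$ have $L$ runs. Increasing a positive exponent creates no new run. Increasing a zero exponent $c_i$ creates two new runs if $0<i<d$, and one otherwise. Hence:

* The terms with $L$ runs are obtained by dropping $\alpha$ on red cells.
* The terms with $L+2f$ runs are obtained by cutting blue chips with $(\alpha_1-1,\dots,\alpha_f-1)$. Here we use that blue chips correspond to factors $DD$.
* If $f=1$ and $w$ starts with $D$, the only term starting with $A$ is $A^{\alpha_1}w$. If $f=1$ and $w$ ends with $D$, the only term ending with $A$ is $wA^{\alpha_1}$.

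The last item gives extension by one red cell. Complementing all permutations in the argument exchanges the colours. General extensions follow by adding one cell at a time. ∎

## 6. Rows with chips of one colour

A row has *margin $N$* if its first $N$ and last $N$ cells are empty.

**Proposition 2.** *There is an even $N\ge2$ such that any two rows of the same type, with margin $N$ and with all chips of one colour, are equivalent.*

*Proof.* Given a colour, let a sequence $a=a_1\cdots a_n$ of nonnegative integers denote the following row of $2n+1$ cells. Cell $2i$ has the given colour and holds $a_i$ chips, and all odd-numbered cells are empty. Exponents denote repetition of an entry, and len denotes the length of a sequence.

By Lemma 1, $a\sim a'$ implies $uav\sim ua'v$ for all sequences $u,v$. Dropping on the given colour, and cutting with $\beta=0^f$, again produce sequences in that colour.

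We also use the *full cut*, in which every chip is cut. Split $\beta$ into consecutive blocks $\beta^{(1)},\dots,\beta^{(n)}$ of lengths $a_1,\dots,a_n$. After adding an empty cell at each end, the full cut of $a$ is the single sequence
$$0\,\beta^{(1)}\,0\,\beta^{(2)}\,0\cdots0\,\beta^{(n)}\,0$$
in the opposite colour.

**Step 1: a single chip can move.** Start with two distinct equivalent rows. Cut all their blue chips with $\beta=(Q,\dots,Q)$, where $Q$ exceeds the number of chips in either row. The results are equivalent. They are also distinct, because the new cells can be recognized and the cuts undone. Adding empty end cells if necessary, we obtain distinct red sequences $a\sim a'$.

Drop one chip on every red cell, so that all entries of $a$ and $a'$ become positive. Let $i$ be the first index at which they differ, say with $a_i>a_i'$. Put $t=a_1'+\dots+a_i'+1$. The $t$th chip lies in entry $i$ of $a$ and in entry $i+1$ of $a'$.

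Take the full cut with $\beta_t=1$ and all other entries of $\beta$ zero. Each resulting blue sequence has a single chip, in positions $t+i$ and $t+i+1$ respectively.

These are distinct equivalent blue sequences, so the same argument gives such a pair in red. After extension, there is an $h$ such that, in both colours,
$$0^h\,1\,0\,0^h\sim0^h\,0\,1\,0^h.$$
Dropping the sequence $1^h\,i\,j\,1^h$ gives, in both colours,
$$1^h\,(i+1)\,j\,1^h\sim1^h\,i\,(j+1)\,1^h\qquad(i,j\ge1).\tag{3}$$

**Step 2: zeros can move.** Let $x,y$ be arbitrary sequences and let $m\ge0$. In (3), take $i=\operatorname{len}x+1$ and $j=\operatorname{len}y+1$, and apply the full cut with $\beta=0^{h+1}\,x\,m\,y\,0^{h+1}$. With $g=2h+2$ we obtain, in both colours,
$$0^g\,x\,m\,0\,y\,0^g\sim0^g\,x\,0\,m\,y\,0^g.\tag{4}$$

Now fix a colour. By (4), the class of $0^ga\,0^g$ depends only on $n=\operatorname{len}a$ and on the ordered list $\gamma$ of nonzero entries of $a$. Denote this class by $[\gamma]_n$. By extension, for lists $\delta,\varepsilon$ of positive integers,
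$$[\gamma]_n=[\gamma']_n\ \Longrightarrow\ [\delta\gamma\varepsilon]_{n'}=[\delta\gamma'\varepsilon]_{n'}\quad\text{whenever } n'\ge n+2g+\operatorname{len}\delta+\operatorname{len}\varepsilon.\tag{5}$$

**Step 3: piles commute.** Let $m,m'\ge1$. Drop $(m')$ on both sides of $0^g\,m\,0\,0^g\sim0^g\,0\,m\,0^g$, and extend by $0^g$ at both ends. With $n=2g+2$, we get the equality of multisets
$$g[m',m]_n+[m+m']_n+(g+1)[m,m']_n=(g+1)[m',m]_n+[m+m']_n+g[m,m']_n .$$
Hence
$$[m,m']_{2g+2}=[m',m]_{2g+2}.\tag{6}$$

**Step 4: $[2]_n=[1,1]_n$ for some $n\ge2$.** Suppose not. Let $\nu(a)$ be the number of nonzero entries of $a$. We first show that $a\sim a'$ implies $\nu(a)=\nu(a')$.

Let $s$ be the common number of chips. The claim is clear for $s\le1$. For $s\ge2$, cut with $\beta=0^{s-2}$ and extend by $0^{g+1}$ at both ends. All terms have the same length. A term has class $[2]_n$ if the two uncut chips were adjacent in one pile, and class $[1,1]_n$ otherwise. There are $s-\nu(a)$ terms of the first kind. The two classes are distinct by assumption, so $\nu(a)=\nu(a')$.

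Next, cut $a\sim a'$ with $\beta=(0)$. A term has $\nu(a)-1$ nonzero entries exactly when the cut chip was alone in its cell. Since $\nu$ is constant on classes, $a$ and $a'$ have equally many entries equal to $1$. But (3) gives $1^h\,2\,2\,1^h\sim1^h\,1\,3\,1^h$, a contradiction.

**Step 5: piles merge.** By Step 4, there are equivalent sequences, of some common length $L$, whose lists of nonzero entries are $(2)$ and $(1,1)$. Drop $(m)$ on both, where $m\ge1$. The resulting lists of nonzero entries are as follows.

* On the first side, one term has list $(m+2)$, and $L-1$ terms have an ordering of $(m,2)$.
* On the second side, two terms have an ordering of $(m+1,1)$, and $L-2$ terms have an ordering of $(m,1,1)$.

Extend by zeros at both ends. By (5), (6) and Step 4, there is a threshold independent of $m$ such that, for $n$ above it, all orderings of $(m,2)$ and $(m,1,1)$ give the same class, and $[m+1,1]_n=[1,m+1]_n$. Cancelling $L-2$ terms leaves
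$$[m+2]_n+[m,2]_n=2\,[m+1,1]_n .$$
This is an equality of multisets, so $[m+2]_n=[m+1,1]_n$. Together with Step 4, this gives a single $n_1$ such that
$$[m+1]_{n_1}=[m,1]_{n_1}=[1,m]_{n_1}\qquad\text{for all }m\ge1.\tag{7}$$

Let $\gamma=(i,j,\varepsilon)$ and $n\ge\operatorname{len}\gamma+n_1+2g$. If $j\ge2$, then (5) and (7) give
$$[i,j,\varepsilon]_n=[i,1,j-1,\varepsilon]_n=[i+1,j-1,\varepsilon]_n .$$
If $j=1$, they give $[i,1,\varepsilon]_n=[i+1,\varepsilon]_n$. Iterating merges all the piles into one.

So for $H\ge n_1+3g$, the class of $0^Ha\,0^H$ depends only on the length and the sum of $a$. Choose $H$ to work for both colours, and put $N=2H+2$. A row as in the proposition, with at least one chip, has the form $0^Ha\,0^H$ after deleting at most one empty cell at each end. Extension finishes the proof. ∎

Combining Proposition 2 with extension gives the following rule.

**Local rule.** *Suppose an interval of cells in a row has margin $N$ and contains chips of only one colour. Redistributing these chips among the cells of that colour in the interval, while keeping margin $N$, does not change the class of the row.*

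## 7. Rows with chips of both colours

**Proposition 3.** *Let $M=10N$. Any two rows of the same type with margin $M$ are equivalent.*

*Proof.* Let $X$ have margin $M$, cells $1,\dots,L$, $r$ red chips and $b$ blue chips. By Proposition 2 we may assume $r,b\ge1$. In particular $L>2M$.

Call a cell of a row *admissible* if it is not among the first $N$ or last $N$ cells of that row. Let $p$ and $z$ be the first and last admissible blue cells of $X$. Then $p\le N+2$ and $z\ge L-N-1\ge19N$.

We show that $X$ is equivalent to the row $X^*$ having all $r$ red chips on the first admissible red cell and all $b$ blue chips on $z$. This suffices, because $X^*$ depends only on the type of $X$.

**Step 1: gather the red chips.** Delete the first and last $N+2$ cells of $X$ to get a row $W$. Remove its blue chips to get $W_0$. By Proposition 2, $W_0\sim W_1$ for a row $W_1$ with a single red pile and no blue chips.

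Drop the list of blue pile sizes of $W$ on the blue cells of $W_0$ and $W_1$. The row $W$ is a term on the first side, so it is equivalent to a row with a single red pile. By extension, $X\sim X_1$, where $X_1$ has a single red pile and margin $N+2$.

**Step 2: gather the blue chips next to the red pile.** Let $C(s,t,j)$ be the row, with the same cells as $X$, in which cells $p,\ p+1,\ p+2,\ z$ hold $s,\ r,\ t,\ j$ chips and all other cells are empty.

In $X_1$, replace the red pile's cell and its two blue neighbours by one blue cell, holding the chips of those neighbours and one extra chip. The new row has margin $N$, no red chips and $b+1$ blue chips. By Proposition 2, it is equivalent to the row with all $b+1$ chips on $p$.

Cut the blue chips of both rows with $\beta=(r)$. The row $X_1$ is a term on the first side. Hence $X\sim C(s,t,0)$ for some $s,t$ with $s+t=b$.

**Step 3: separate the colours.** Put $q=p+N+4$, which is a blue cell. Let $T(i,j)$ be the row in which cells $p,\ q-1,\ z$ hold $i,\ r,\ j$ chips and all other cells are empty. We show by induction on $s+t$ that every $C(s,t,j)$ is equivalent to some $T(i,j')$.

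Consider the row on cells $1,\dots,z-3$ with $s+t+1$ chips on $p$ and no other chips. By Proposition 2, it is equivalent to the row with $s+t$ chips on $p$ and one chip on $q-2$. Cut the blue chips of both rows with $\beta=(r)$. Then append cells $z,\dots,L$, empty except for $j$ chips on $z$.

The row $C(s,t,j)$ is a term on the first side. Each term on the second side is one of the following:

* the row $T(s+t,j)$;
* a row $C(s',t',j)$ with $s'+t'=s+t-1$, together with one additional chip on $q$.

The second case does not occur when $s+t=0$. When it does occur, the local rule on cells $p+3,\dots,L$ moves the additional chip to $z$. This gives $C(s',t',j+1)$, to which the induction hypothesis applies.

Thus $X\sim T(i,j)$ for some $i,j$ with $i+j=b$. If $i=0$, the local rule on cells $1,\dots,z-1$ gives $X\sim X^*$. So assume $i\ge1$.

**Step 4: pass a blue pile across the red pile.** Consider rows on the cells $1,\dots,z-1$ with exactly two piles, a blue one of size $i$ and a red one of size $r$. Call such a row *separated* if there are at least $N$ empty cells before, between and after the piles.

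In a separated row, the local rule moves the left pile to the first admissible cell of its colour, and then the right pile to the last admissible cell of its colour. So all separated rows with the blue pile on the left lie in one class $\Gamma$. All those with the red pile on the left lie in one class $\Gamma'$.

Let $R$ and $R'$ be the rows on these cells that contain only the red pile, placed on the first and on the last admissible red cell respectively. Then $R\sim R'$ by Proposition 2. Drop $(i)$ on their blue cells. Each of the two equivalent sums has at least $(z-2)/2>6N+4$ terms.

A term from $R$ lies in $\Gamma'$ whenever the new pile avoids the first $2N+2$ cells and the last $N$ cells. This excludes at most $3N+2$ terms, so more than half of the terms from $R$ lie in $\Gamma'$. Symmetrically, more than half of the terms from $R'$ lie in $\Gamma$. Therefore $\Gamma=\Gamma'$.

The first $z-1$ cells of $T(i,j)$ form a separated row. By extension, we may replace them by a separated row whose left pile is the red one, placed on the first admissible red cell. Now apply the local rule to all cells to the right of the red pile, and gather the blue chips on $z$. The result is $X^*$. ∎

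## 8. Proof of Theorem B

Put $K=M(2M+3)$. We first show that every row $U$ with $K$ cells is equivalent to a row containing $M$ consecutive empty cells.

Remove the piles from the first $M$ and last $M$ cells of $U$, obtaining $U_0$. By Proposition 3, $U_0$ is equivalent to a row with at most two piles. On both rows, drop the list of removed red pile sizes on the red cells, and then the list of removed blue pile sizes on the blue cells.

The row $U$ is a term on the first side, and every term on the second side has at most $2M+2$ piles. So $U\sim U'$ for some $U'$ with at most $2M+2$ piles. Divide $U'$ into $2M+3$ blocks of $M$ consecutive cells. At least one block is empty, as required.

Now let $X,X'$ be the rows of two permutations of the same length $n\ge2$ with the same value of $Y_{K,K}$. If they have at most $2K$ cells, they are equal. Otherwise
$$X=UZV,\qquad X'=UZ'V,$$
where $U$ and $V$ have $K$ cells each, and $Z,Z'$ have the same type.

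By the first part of the proof, $U\sim U_1EU_2$ and $V\sim V_1FV_2$, where $E$ and $F$ each consist of $M$ empty cells. Extension and Proposition 3 give
$$X\ \sim\ U_1\,(EU_2ZV_1F)\,V_2\ \sim\ U_1\,(EU_2Z'V_1F)\,V_2\ \sim\ X'.$$
Lengths $n\le1$ are trivial. Hence st is a coarsening of $Y_{K,K}$. ∎

## 9. Proof of Corollary D

(1) A class of $Y_{k,l}$ in length $n$ is specified by a first letter and at most $k+l+2$ integers between $0$ and $n$. This gives the upper bound.

For the lower bound, fix a small $\epsilon>0$ depending on $k$ and $l$. Take rows that start with a red cell, and choose the number of cells between $k+l+2$ and $\epsilon n$. Put between $0$ and $\epsilon n$ chips on each of the first $k$ cells, on each of the last $l$ cells, and on the first remaining blue cell. Put enough chips on the first remaining red cell to reach permutation length $n$. These $\Omega(n^{k+l+2})$ choices give distinct values of $Y_{k,l}$.

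(2) This follows from Theorem B and part (1).

(3) For every $K$, the descent words
$$(AD)^K\,AADAD\,(AD)^K\qquad\text{and}\qquad(AD)^K\,ADAAD\,(AD)^K$$
have the same value of $Y_{K,K}$. They have different major indices and different peak sets. So no coarsening of $Y_{K,K}$ determines maj or Pk, and Theorem B applies. ∎
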